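\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\Pq}{\mathbb{P}^4}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{On subcanonical surfaces lying on a quintic of $\Pq$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

The ground field is $\CC$. Ellia, Franco and Gruson proved in \cite{EFG} that a smooth subcanonical surface contained in a quartic of $\Pq$ is a complete intersection. For quintics the analogous statement holds in codimension two in $\mathbb{P}^n$, $n\geq 5$ (\cite{EFG2}). It fails in $\Pq$ because of the abelian surfaces of Horrocks and Mumford (\cite{HM}). We show that there is no other exception:

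\begin{theorem}\label{main}
Let $S\subset\Pq$ be a smooth subcanonical surface contained in a hypersurface of degree five. Then $S$ is a complete intersection or an abelian surface of degree ten.
\end{theorem}

One half of the proof is a statement about vector bundles, in which no smooth surface appears:

\begin{theorem}\label{split}
Let $F$ be a rank two vector bundle on $\Pq$ with $c_1(F)\leq 3$, $h^0(F)\neq 0$ and $h^0(F(-1))=0$. If $h^1(F(-4))=h^2(F(-5))=0$, then $F$ splits.
\end{theorem}

In higher degree we obtain a sharp result under an assumption on the singularities. Let $\mathcal H$ be the Horrocks--Mumford bundle, with $c_1=5$, $c_2=10$, taken up to automorphisms of $\Pq$.

\begin{theorem}\label{isol}
Let $S\subset\Pq$ be a smooth surface, not a complete intersection, with $\omega_S\simeq\oc_S(e)$. Suppose that $S$ lies on a hypersurface of degree $m$ with isolated singularities.\\
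(i) We have $e\leq 2m-10$, and equality occurs for every $m\geq 6$.\\
(ii) If $m=6$, then $S$ is an abelian surface of degree ten or the zero locus, of degree sixteen, of a section of $\mathcal H(1)$.
\end{theorem}

We have not been able to decide whether (ii) holds for sextics with arbitrary singularities.

The proof of Theorem \ref{main} runs as follows. The quintic $\Sigma$ gives a section of a twist $F$ of the bundle associated to $S$, and this section vanishes on a non-reduced surface $Z$. If $q(S)=0$, Theorem \ref{split} applies to $F$. If $q(S)>0$, we realize $S$ as a nef and big divisor on a threefold birational to $\Sigma$. When $\Sigma$ is normal, a topological argument then shows that $\Sigma$ has non-rational singularities along a curve of degree at least three. The Hodge index theorem gives $\deg Z>4e$, while Bogomolov's theorem gives $\deg Z\leq 10$, and no Chern classes satisfy both. When $\Sigma$ is singular along a surface, we exclude each possible degree of that surface.

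The use of $Z$ is taken from \cite{EFG}, and so is the way in which Lemma \ref{first} detects a primitive structure on a plane. The main difference is that we do not classify multiple structures on non-linear supports. They are excluded by Lemma \ref{wedge}, which refines the exterior square argument of Mohan Kumar, Peterson and Rao (\cite{KPR}). The rank three bundle in Lemma \ref{ten}, and the idea of studying its Bogomolov instability, are due to Naie and Reider (\cite{NR}), who also obtained restrictions on irregular surfaces lying on a quintic.

\section{Preliminaries.}

We write $H$ both for a hyperplane and for the hyperplane class. By Horrocks' criterion, a bundle on $\Pq$ splits as soon as its restriction to some plane does.

\begin{lemma}\label{wedge}
Let $G$ be a rank two bundle on $\Pq$. If $h^1(G(-1))=h^2(G(-2))=0$, then $h^1(G)=0$.
\end{lemma}

\begin{proof}
A system of generators of $H^1_*(G^*)$ defines an extension
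$$0\to\ac\to\kc\to G\to 0,$$
where $\ac$ is a sum of line bundles and $H^1_*(\kc^*)=0$. Thus $H^3_*(\kc)=0$, while $H^i_*(\kc)=H^i_*(G)$ for $i=1,2$. In particular $H^i(\kc(-i))=0$ for $i=1,2,3$.

Suppose $0\neq\alpha\in H^1(\kc)$, and let $h\in H^1(\Omega^1)$ be the hyperplane class. Tensor by $\kc$ the sequences
$$0\to\Omega^i\to\oc(-i)^{\binom5i}\to\Omega^{i-1}\to0,\qquad i=1,2,3.$$
The connecting maps $H^i(\kc\otimes\Omega^{i-1})\to H^{i+1}(\kc\otimes\Omega^i)$ are injective, and up to non-zero constants they are the product with $h$. So $\alpha h^3\neq0$ in $H^4(\kc\otimes\Omega^3)$. By Serre duality there is $\varphi:\kc\to\Omega^1$ with $\varphi(\alpha)h^3\neq0$, and we may assume $\varphi(\alpha)=h$. Then $\wedge^2\varphi$ sends $\alpha\wedge\alpha\in H^2(\wedge^2\kc)$ to $h^2\neq0$.

Now consider the exact sequence
$$0\to S^2\ac\to\ac\otimes\kc\to\wedge^2\kc\to\wedge^2G\to0.$$
Since $H^2(\wedge^2G)=H^3(S^2\ac)=0$, the class $\alpha\wedge\alpha$ comes from $H^2(\ac\otimes\kc)$. But the composite $\ac\otimes\kc\to\wedge^2\kc\to\Omega^2$ factors through $\ac\otimes\Omega^1$, whose $H^2$ vanishes. This is a contradiction.
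\end{proof}

\begin{notations}\label{notF}
Let $F$ be an indecomposable rank two bundle on $\Pq$ with $c_1(F)=5-e$, $e\geq2$, and $h^0(F(-1))=0$. Let $\sigma$ be a non-zero section of $F$. Its zero scheme $Z$ is a locally complete intersection (l.c.i.) surface of degree $z=c_2(F)$, with $\omega_Z\simeq\oc_Z(-e)$ and
$$0\to\oc\stackrel{\sigma}{\to}F\to\ic_Z(5-e)\to0.$$
The Riemann--Roch theorem on $\Pq$ gives
\begin{equation}\label{RR}
\chi(\oc_Z(k))=\frac{zk(k+e)}2+\frac{z(2e^2-5e+10-z)}{12}.
\end{equation}
Being connected and Cohen--Macaulay, $Z$ is connected in codimension one (\cite{Ha}). Its general hyperplane section $Y$ is therefore connected. We have $\omega_Y\simeq\oc_Y(1-e)$ and $\chi(\oc_Y)=z(e-1)/2$.
\end{notations}

\begin{lemma}\label{small}
We have $z+e\geq9$, and $Z$ is not reduced.
\end{lemma}

\begin{proof}
Suppose $z+e\leq8$. Since \eqref{RR} takes integer values, $(e,z)$ is one of
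$$(3,1),\ (7,1),\ (2,2),\ (3,4),\ (2,6),\ (4,4),\ (5,3).$$
In the first three cases $Y$ is a line or a curve of degree two and genus zero, that is, a conic. Then $F_H$ splits, and so does $F$.

In the case $(3,4)$, $F(-1)$ is stable with $c_1=0$, $c_2=3$. There is no such bundle on $\Pq$ (\cite{BE}). In the cases $(2,6)$ and $(4,4)$, a twist of $F$ is stable with $c_1=-1$, $c_2=4$. Every such bundle is $\mathcal H(-3)$ (\cite{D}, \cite{DS}). So $F$ is $\mathcal H(-1)$ or $\mathcal H(-2)$, and these have no sections (\cite{HM}).

Consider the case $(5,3)$. If $Y$ were generically reduced along a component $\Gamma$, then $\omega_\Gamma$ would inject into $\omega_Y|_\Gamma=\oc_\Gamma(-4)$. This gives $2p_a(\Gamma)-2\leq-4$, which is impossible. So $Z$ is a triple structure on a plane $\Pi$. As its multiplicity at every point is less than four, $Z$ lies locally on a smooth hypersurface, where it is the divisor $3\Pi$. Hence $\oc_Z$ has a filtration with quotients $\oc_\Pi,L,L^2$, where $L$ is an invertible quotient of $\oc_\Pi(-1)^2$. Then $L=\oc_\Pi(-1)$ and $\chi(\oc_Z)=1$, whereas \eqref{RR} gives $8$.

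Finally, if $Z$ were reduced we would have $\chi(\oc_Y)\leq1$, that is $z(e-1)\leq2$. This contradicts $z+e\geq9$.
\end{proof}

\begin{lemma}\label{socle}
Let $k\in\{1,2\}$ and assume $h^1(F(k-5))=0$.\\
(i) For every hyperplane $H$, $h^0(F_H(k-4))=0$. Hence $Z\cap H$ contains no divisor of $H$ of degree $\geq4-k$.\\
(ii) For every irreducible component $T$ of $Z_{red}$, $h^0(\omega_T(k))=0$.
\end{lemma}

\begin{proof}
(i) follows from the restriction sequence, since $h^0(F(k-4))=0$.

(ii) The assumption means that $h^1(\ic_Z(k-e))=0$. So $\oc_Z(k-e)$ has no sections if $k<e$, and only the constants if $k=e$. Now $\omega_T(k)=\mathcal{H}om(\oc_T,\omega_Z(k))$ is the subsheaf of $\oc_Z(k-e)$ annihilated by $\ic_T$. As $T\neq Z$, it contains no non-zero constant.
\end{proof}

\section{The splitting criterion.}

In this section we prove Theorem \ref{split}. Arguing by contradiction, we take $F$ as in \ref{notF} with $h^1(F(-4))=h^2(F(-5))=0$.

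\begin{lemma}\label{plane}
We have $h^1(F(-3))=h^1(\oc_Z)=0$, and $Z_{red}$ is a plane $\Pi$.
\end{lemma}

\begin{proof}
The first vanishing is Lemma \ref{wedge} for $G=F(-3)$. The second holds because $H^1(\oc_Z)=H^2(F^*)$ is dual to $H^2(F(-5))$.

We can now use Lemma \ref{socle} with $k=2$. Let $T$ be a component of $Z_{red}$ of degree $t$, and let $\tilde T$ be a desingularization, of sectional genus $g$. Since $h^1(K_{\tilde T}+H)=0$,
$$0=h^0(\omega_T(2))\geq h^0(K_{\tilde T}+2H)\geq g-1+t.$$
So every component is a plane. If there were several, two of them would meet along a line. Their union would lie in a hyperplane, against Lemma \ref{socle}(i).
\end{proof}

Let $x=y=0$ be equations of $\Pi$.

\begin{lemma}\label{first}
We have $\sigma\equiv(ux+vy)\tau$ modulo $\ic_\Pi^2$, where $u,v$ are independent linear forms on $\Pi$ and $\tau\in H^0(F_\Pi(-2))$ has finitely many zeros.
\end{lemma}

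\begin{proof}
Let $H\supset\Pi$. Our two assumptions give $h^1(F_H(-4))=0$. As $h^0(F_H(-3))=0$, we get $h^0(F_\Pi(-3))=0$.

Write $\sigma\equiv x\sigma_1+y\sigma_2$ with $\sigma_i\in H^0(F_\Pi(-1))$. The $\sigma_i$ are linearly independent over $\CC$. Otherwise $Z\cap H$ would contain the divisor $2\Pi$ for some $H$, against Lemma \ref{socle}(i). On the other hand $\sigma_1\wedge\sigma_2=0$, because $Z$ is not generically reduced.

The saturation of the subsheaf generated by the $\sigma_i$ is therefore a line bundle. So $\sigma_i=g_i\tau$, where $\tau\in H^0(F_\Pi(-k))$ has finitely many zeros and $g_1,g_2$ are independent forms of degree $k-1$. Independence forces $k\geq2$, and $h^0(F_\Pi(-3))=0$ forces $k\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\mathfrak m\subset\oc_\Pi$ be the ideal of the point $u=v=0$, and let $\Phi$ consist of this point and the zeros of $\tau$. Outside $\Phi$, $Z$ is locally the divisor $z\Pi$ on a smooth hypersurface.

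Let $J_i\subset\oc_Z$ be the ideal of the sections which belong to $\ic_\Pi^i\oc_Z$ outside $\Phi$. Then $J_z=0$. For $0\leq i<z$, the quotient $I_i=J_i/J_{i+1}$ is a torsion free $\oc_\Pi$-module of rank one, equal to $I_1^{\otimes i}$ outside $\Phi$. By Lemma \ref{first}, $I_1$ is the quotient of $\ic_\Pi/\ic_\Pi^2=\oc_\Pi(-1)^2$ by $ux+vy$. Thus $I_1\simeq\mathfrak m$, and $J_2$ is generated by $\ic_\Pi^2$ and $ux+vy$. Passing to double duals, we may regard each $I_i$ as an ideal of $\oc_\Pi$ of finite colength $\delta_i$, with $I_iI_j\subset I_{i+j}$ for $i+j<z$.

It follows that $\chi(\oc_Z(k))=z\binom{k+2}2-\sum\delta_i$. Comparing with \eqref{RR}, we find
\begin{equation}\label{delta}
e=3,\qquad \sum\delta_i=\frac{z(z-1)}{12}.
\end{equation}
By Lemma \ref{small}, $z\geq6$. Since $z(z-1)/12$ is an integer, $z\geq9$.

We claim that $I_2=\oc_\Pi$. As $H^2(I_i)=0$ for all $i$, we have $H^2(J_3)=0$. Hence $H^1(\oc_Z)=0$ implies $H^1(\oc_Z/J_3)=0$. The only sections of $\oc_Z/J_2$ are the constants, since $H^0(\mathfrak m)=0$, and they lift to $\oc_Z/J_3$. So $H^1(I_2)=0$, that is $\delta_2\leq1$. Now $I_2$ contains $\mathfrak m^2$, and $I_2/\mathfrak m^2$ is generated by the single element $ux+vy$. Therefore $I_2\neq\mathfrak m$, and the claim follows.

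By multiplicativity, $\delta_i=0$ for $i$ even and $\delta_i\leq1$ for $i$ odd. Then \eqref{delta} gives $z(z-1)/12\leq z/2$, that is $z\leq7$, a contradiction.
\end{proof}

\section{Surfaces on a normal quintic are regular.}

\begin{notations}\label{notS}
Let $S\subset\Pq$ be a smooth surface of degree $d$ with $\omega_S\simeq\oc_S(e)$, not a complete intersection. It is the zero scheme of a section $s$ of an indecomposable rank two bundle $E$:
$$0\to\oc\stackrel{s}{\to}E\to\ic_S(e+5)\to0.$$
As in \eqref{RR}, we have $12\chi(\oc_S)=d(2e^2+5e+10-d)$.

Let $\Sigma=\{f=0\}$ be an integral hypersurface of degree $m$ containing $S$, with $S\not\subset\Sing\Sigma$. Put $b=e+5-m$ and $F=E(-b)$. Then $f=s\wedge\sigma$ for a section $\sigma$ of $F$. As $f$ is irreducible and $E$ does not split, $\sigma$ vanishes on a surface $Z\subset\Sigma$. We have
\begin{equation}\label{df}
df=ds\wedge\sigma\ \text{ along }S,\qquad df=s\wedge d\sigma\ \text{ along }Z.
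\end{equation}
In particular the sets $S\cap Z$ and $S\cap\Sing\Sigma$ coincide, and have dimension at most one.

We speak of \emph{the quintic case} when $m=5$, $e\geq2$ and $h^0(\ic_S(4))=0$. Then $(F,\sigma)$ is as in \ref{notF} and $d=z+5e$. By Lemma \ref{small},
\begin{equation}\label{dbig}
d\geq4e+9.
\end{equation}
The Veronese surface is not subcanonical, so Severi's theorem gives $h^1(F(-4))=h^1(\ic_S(1))=0$. Thus Lemma \ref{socle} applies with $k=1$.
\end{notations}

\begin{lemma}\label{X}
Assume $b>0$. There are an integral projective l.c.i. threefold $X$ and a birational morphism $\rho:X\to\Sigma$ with the following properties.\\
(i) $\rho$ is an isomorphism over $\Sigma\setminus(S\cap Z)$, and $\omega_X\simeq\rho^*\omega_\Sigma$.\\
(ii) $S$ and $Z$ lift isomorphically to disjoint Cartier divisors of $X$, with $S\sim Z+bH$.\\
(iii) $X$ is smooth along $S$, and has finitely many singular points outside $Z$.\\
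(iv) If $\tilde X\to X$ is a desingularization which is an isomorphism over the smooth locus, then $H^1(\tilde X,\CC)\to H^1(S,\CC)$ is bijective.
\end{lemma}

\begin{proof}
The $\mathbb P^1$-bundle $\mathbb P(\oc\oplus\oc(b))$ over $\Pq$ has two disjoint sections $P_\infty=\{\lambda=0\}$ and $P_0=\{\mu=0\}$, with $P_0\sim P_\infty+bH$. Its canonical class is $-5H-P_0-P_\infty$. Let $X$ be the zero scheme of the section $\lambda s-\mu\sigma$ of $E\otimes\oc(P_\infty)$.

Where $s$ or $\sigma$ is non-zero, the projection maps $X$ isomorphically onto $\{s\wedge\sigma=0\}=\Sigma$. The part of $X$ over $S\cap Z$ has dimension at most two, while every component of $X$ has dimension at least three. So $X$ is an integral l.c.i. threefold. Adjunction gives $K_X=(e-b)H=(m-5)H$. Moreover $X\cap P_0=S$ and $X\cap P_\infty=Z$. This proves (i) and (ii).

Since $S$ is a smooth Cartier divisor, $X$ is smooth along $S$. An irreducible curve $\Gamma\subset X$ not contained in $Z$ meets $S$. Indeed, either $\Gamma$ is a fibre of the $\mathbb P^1$-bundle, or $S\cdot\Gamma\geq bH\cdot\Gamma>0$. This gives (iii).

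The system $|P_0|$ is free and $S\sim Z+bH$, so $S$ is nef and big on $\tilde X$. By Kawamata--Viehweg vanishing, $H^i(\oc_{\tilde X}(-S))=0$ for $i=1,2$. Hence $H^1(\oc_{\tilde X})\simeq H^1(\oc_S)$, and (iv) follows from Hodge theory.
\end{proof}

\begin{lemma}\label{top}
Assume that $b>0$, that $\Sigma$ is normal and that $q(S)>0$. Then the locus $W$ of non-rational singularities of $\Sigma$ contains an irreducible curve of positive geometric genus.
\end{lemma}

\begin{proof}
Cohomology is taken with complex coefficients. Put $U=\Pq\setminus W$ and $\Sigma^\circ=\Sigma\setminus W$. Since $\dim W\leq1$, we have $H^3(U)=0$.

Let $\pi:\tilde X\to\Sigma$ be the natural map. By the exponential sequence, $R^1\pi_*\mathbb Z$ injects into $R^1\pi_*\oc_{\tilde X}$, so it vanishes on $\Sigma^\circ$. Hence $H^1(\Sigma^\circ)=H^1(\pi^{-1}\Sigma^\circ)$. Take $0\neq\alpha\in H^1(S)$. By Lemma \ref{X}(iv), there is $\beta\in H^1(\Sigma^\circ)$ which agrees with $\alpha$ on $S\setminus W$.

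The cup product of $\beta$ with the cycle class of $\Sigma^\circ$ in $H^2(U,U\setminus\Sigma^\circ)$ lies in $H^3(U,U\setminus\Sigma^\circ)$. Its restriction to $\Sigma^\circ$ is $mH\cup\beta$. This restriction factors through $H^3(U)=0$, so $H\cup\beta=0$. Therefore $H\cup\alpha$ vanishes on $S\setminus W$. In other words, its Poincar\'e dual is in the image of $H_1(S\cap W)\to H_1(S)$.

Suppose that all the curves in $W$ are rational. Then the Albanese map of $S$ contracts each connected component of $S\cap W$, so this image is zero. Thus $H\cup\alpha=0$, contrary to the hard Lefschetz theorem.
\end{proof}

Let $K^+$ be the convex cone of real divisor classes $D$ on $S$ with $D^2>0$ and $D\cdot H>0$. Such classes are big. We need two theorems of Bogomolov (\cite{Bo}; see \cite{HL}, Thm.~7.3.3 for the first):
\begin{itemize}
\item A torsion free sheaf $\mathcal G$ of rank $r$ with $2rc_2<(r-1)c_1^2$ has a saturated subsheaf $\mathcal G'$ of rank $r'$, $0<r'<r$, such that $c_1(\mathcal G')/r'-c_1(\mathcal G)/r\in K^+$.
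\item $\Omega^1_S$ contains no big line bundle.
\end{itemize}

\begin{lemma}\label{ten}
In the quintic case, $z\leq10$.
\end{lemma}

\begin{proof}
Let $\tc$ be the kernel of $(ds,-\sigma):T_{\Pq}|_S\oplus\oc_S(e)\to E_S$. It fits in an exact sequence
$$0\to T_S\to\tc\to\oc_S(e)\to0.$$
As $\sigma|_S\neq0$, it injects into $T_{\Pq}|_S$. We have $c_1(\tc)=0$ and
$$c_2(\tc)=12\chi(\oc_S)-2e^2d=(10-z)d.$$

No saturated rank two subsheaf of $\tc$ has its first Chern class $M$ in $K^+$. Indeed, $\oc_S(M)$ would then inject into $\tc^*$. As it has no non-zero map to $\oc_S(-e)$, it would inject into $\Omega^1_S$.

Suppose $z>10$. Then $\tc$ has a saturated subsheaf $\oc_S(L)$ with $L\in K^+$. The quotient $\mathcal Q$ satisfies $4c_2(\mathcal Q)\geq L^2$. Otherwise it would have a saturated rank one subsheaf of class $L'$ with $L'+L/2\in K^+$, whose preimage in $\tc$ would have class $L+L'\in K^+$. Since $c_2(\tc)=c_2(\mathcal Q)-L^2$, we obtain
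$$(z-10)d\leq\tfrac34L^2.$$

Let $L_+$ be the positive part of the Zariski decomposition of $L$. It is nef and big, $L^2\leq L_+^2$, and $\lceil L_+\rceil\leq L$. On a surface, $H^1(\oc_S(-\lceil L_+\rceil))=0$ holds with no condition on the fractional part (\cite{Sa}, Thm.~5.1). By the Euler sequence, the non-zero map $\oc_S(\lceil L_+\rceil)\to T_{\Pq}|_S$ therefore lifts to $\oc_S(1)^5$. So $H-L_+$ is equivalent to an effective $\mathbb Q$-divisor, and
$$L^2\leq L_+^2\leq L_+\cdot H\leq d.$$
This gives $z-10\leq3/4$, a contradiction.
\end{proof}

\begin{proposition}\label{normal}
In the quintic case, if $\Sigma$ is normal, then $q(S)=0$.
\end{proposition}

\begin{proof}
Assume $q(S)>0$. By Lemma \ref{top}, $W$ contains an irreducible curve $W_1$ of degree at least three.

The map $\rho$ is an isomorphism at the generic points of $Z$. So $X$ is normal, by Lemma \ref{X}(iii) and Serre's criterion. A normal Gorenstein singularity is rational if and only if it is canonical (\cite{KM}, Cor.~5.24). As $\rho$ is crepant, $X$ has a non-rational point over every point of $W_1$. All but finitely many of these points lie on $Z$, which $\rho$ embeds. Thus $W_1$ lies in a component $T$ of $Z_{red}$, and $X$ has non-rational singularities along $W_1\subset T\subset X$. Put $t=\deg T$.

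For $H$ general, $X_H=\rho^{-1}(H)$ is a normal Gorenstein surface with canonical class $H$. A variety has rational singularities wherever a Cartier divisor on it does (Elkik's theorem, \cite{KM}, Thm.~5.42). So the points of $W_1\cap H$ are non-rational singularities of $X_H$. On the minimal desingularization of $X_H$ we have $K=H-\Delta$. Here $\Delta$ is an effective exceptional integral divisor, and its support contains the whole fibre over each non-rational point. The strict transform $\Gamma$ of the integral curve $T\cap H$ then satisfies $\Delta\cdot\Gamma\geq3$. Hence
$$\Gamma^2=2p_a(\Gamma)-2-t+\Delta\cdot\Gamma\geq1-t.$$
Let $\Gamma'$ be the projection of $\Gamma$ on the orthogonal complement of the exceptional curves. Since $\Gamma$ meets some of them, $\Gamma'^2>\Gamma^2$.

Denote by $C$ and $Y$ the pull-backs of $S$ and $Z$ to this surface. We have $C\sim Y+eH$ and $C\cdot Y=C\cdot\Gamma'=0$. So
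$$C^2=ed>0,\qquad Y^2=-ez,\qquad Y\cdot\Gamma'=-et.$$
The Hodge index theorem, applied to the orthogonal complement of $C$, gives
$$e^2t^2\leq ez(-\Gamma'^2)<ez(t-1).$$
Thus $t\geq2$ and $z>et^2/(t-1)\geq4e$. By Lemma \ref{ten}, $e=2$ and $z\in\{9,10\}$. For these values \eqref{RR} is not an integer.
\end{proof}

\section{Quintics singular along a surface.}

In this section we are in the quintic case, $q(S)>0$, and $T$ is an integral surface of degree $t$ contained in $\Sing\Sigma$. We show that this is impossible.

By Lemma \ref{X}(i) and (iii), $T\subset Z$. By \eqref{df}, $s\wedge d\sigma=0$ along $T$. As $T\neq S$, the scheme $Z$ has multiplicity at least two along $T$. Lemma \ref{ten} then gives
\begin{equation}\label{t5}
2t\leq z\leq10.
\end{equation}

We will use a known remark on plane curves (see \cite{EFG}). Let $P\neq0$ be an effective divisor of $S$, of degree $p$, contained in a plane. Adjunction gives
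\begin{equation}\label{pc}
P\cdot(H-P)=p(e+4-p).
\end{equation}
This number is positive because ample divisors are numerically connected. So $p\leq e+3$ and $P\cdot(H-P)\geq e+3$.

\begin{lemma}\label{t1}
$T$ is not a plane.
\end{lemma}

\begin{proof}
Suppose it is. The hyperplanes through $T$ cut on $S$ a pencil $P+|R|$. Its fixed part $P$, of degree $p\geq0$, is the one-dimensional part of $S\cap T$. The general $R$ is reduced, and none of its components lies in $\Sing\Sigma$.

Dividing $s|_T$ by the equation of $P$ gives a section of $E_T(-p)$ with finitely many zeros. By \eqref{pc}, their number is $d-p(e+5-p)=R^2$. As $E_T$ does not split, $R^2>0$.

By Lemma \ref{X}(iv), the Albanese map of $\tilde X$ is not constant on $S$. By the Hodge index theorem, it does not contract all the components of $R$. This map is defined on $\Sigma\setminus\Sing\Sigma$. Now $R$ lies on the surface $G$ residual to $T$ in the corresponding hyperplane section of $\Sigma$, and $\deg G\leq3$. So some component of $G$ is not rational, and $G$ must be a cone over a smooth plane cubic.

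Let $r=d-p$ be the degree of $R$, and let $\nu\geq0$ be its multiplicity at the vertex. On the blow-up of $G$ at the vertex, the strict transform $R'$ satisfies $R'^2=(r^2-\nu^2)/3$ and $K\cdot R'=-r-\nu$. Since $R$ lies on the smooth surface $S$, we have $p_a(R)=p_a(R')+\binom\nu2$. Hence
$$2p_a(R)-2=\frac{r^2}3-r+\frac{2\nu(\nu-3)}3\geq\frac{r^2}3-r-\frac43.$$
On $S$ we find $2p_a(R)-2=(e+1)r-P\cdot R$. Therefore
$$r(r-3e-6)\leq4-3P\cdot R.$$
If $P=0$, this gives $d=r\leq3e+6$. If $P\neq0$, the right-hand side is negative, so $r\leq3e+5$ and $d\leq4e+8$. Both contradict \eqref{dbig}.
\end{proof}

\begin{lemma}\label{t2}
$T$ is not a quadric.
\end{lemma}

\begin{proof}
Suppose that $T=\{Q=0\}$ in a hyperplane $H$. Then $f|_H=Q^2\ell$ with $\ell\neq0$ linear, and $\sigma|_H=Q\sigma'$. By Lemma \ref{socle}(i), $\sigma'|_T\neq0$. Since $s\wedge\sigma'=Q\ell$, the curve $C=S\cap H$ lies on the cubic $Q\ell=0$. Let $P$ be the one-dimensional part of $S\cap T$. Then the divisor $C-P$ lies in the plane $\ell=0$, so it has degree at most $e+3$.

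Put $n=\deg P$. As $P\cdot(C-P)\geq0$, adjunction on $S$ gives
$$2p_a(P)-2\leq(e+1)n.$$
If $T$ is a cone, then $2p_a(P)-2\geq(n^2-1)/2-2n$, and so $n\leq2e+6$.

If $T$ is smooth, let $(n_1,n_2)$ be the bidegree of $P$, with $n_1\leq n_2$. Our inequality reads $2n_1n_2\leq(e+3)(n_1+n_2)$, so $n_1\leq e+3$. The sections $s|_T$ and $\sigma'|_T$ are proportional, and their ratio is a rational section of $\oc_T(e+2)$. So $P-(e+2)H$ is equivalent to an effective divisor on $T$, and $n_1\geq e+2$. If $n_1=e+3$, then $n_2=e+3$. If $n_1=e+2$, then $n_2\leq e+4+2/(e+1)<e+5$. Again $n\leq2e+6$.

In all cases $d\leq3e+9$, against \eqref{dbig}.
\end{proof}

\begin{lemma}\label{t3}
We cannot have $t\geq3$.
\end{lemma}

\begin{proof}
Suppose $t\geq3$. By Lemma \ref{socle}(i), $T$ spans $\Pq$. So for $H$ general, $\Gamma=T\cap H$ is an integral curve spanning $H$, along which the integral quintic surface $\Sigma_H=\Sigma\cap H$ is singular. Since $H$ is nef and big on $\tilde X$, a desingularization of $\Sigma_H$ has irregularity $q(\tilde X)=q(S)>0$. By \eqref{t5} there are three cases.

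\emph{Case $t=3$.} The curve $\Gamma$ is a twisted cubic. The blow-up of $H$ along $\Gamma$ is a $\mathbb P^1$-bundle over $\mathbb P^2$ whose fibres are the chords of $\Gamma$. If $\Sigma_H$ has multiplicity $\nu\geq2$ along $\Gamma$, its strict transform has degree $5-2\nu\geq0$ on the fibres. So $\nu=2$ and this degree is one. Then $\Sigma_H$ is rational, a contradiction.

\emph{Case $t=4$.} Either $\Gamma$ is a complete intersection of two quadrics, or it has bidegree $(1,3)$ on a smooth quadric. In the first case $T$ is also a complete intersection of two quadrics. Then $\omega_T(1)\simeq\oc_T$, against Lemma \ref{socle}(ii). In the second case the quadric is swept out by trisecants of $\Gamma$. These lie on $\Sigma_H$, which contradicts its irreducibility.

\emph{Case $t=5$.} Here $z=10$ and $Z$ is a double structure on $T$. Since \eqref{RR} is an integer, $e\geq4$. Let $D$ be the divisorial part of the zero scheme of $\sigma|_S$. We bound its degree in two ways.

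The upper bound is that of Ellingsrud and Peskine (\cite{EP}, Lemme 1). The image of $\sigma:F^*_S\to\oc_S$ is $\ic_\Theta(-D)$, where $\Theta$ is finite of length $zd+(e-5)H\cdot D+D^2$. As $F_S^*(4)=N_S(-1)$ is globally generated, so is $\ic_\Theta(4H-D)$. The length of $\Theta$ is therefore at most $(4H-D)^2$, that is,
\begin{equation}\label{up}
(e+3)H\cdot D\leq(16-z)d=6(5e+10).
\end{equation}

For the lower bound, consider the transpose $F^*_\Gamma\to\Omega^1_H|_\Gamma$ of $d\sigma$. It is non-zero because $Z\cap H$ has multiplicity two along $\Gamma$. Since $s\wedge d\sigma=0$, it factors through the image of $s:F^*_\Gamma\to\oc_\Gamma(e)$. This image is $\mathfrak a(e)$, where $\mathfrak a\subset\oc_\Gamma$ is the ideal of $S\cap\Gamma$. We get an injection
$$\mathfrak a(e+1)\hookrightarrow\Omega^1_H(1)|_\Gamma\subset\oc_\Gamma^4.$$
One of its components embeds $\mathfrak a(e+1)$ in $\oc_\Gamma$. This embedding is not an isomorphism, because $\Gamma$ spans $H$ and so $h^0(\Omega^1_H(1)|_\Gamma)=0$. Comparing Euler characteristics, we see that $S\cap\Gamma$ has length at least $5(e+1)+1$.

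As $S\cap\Gamma\subset D\cap H$, we obtain $H\cdot D\geq5e+6$. With \eqref{up} this gives $5e^2-9e-42\leq0$, which is false for $e\geq4$.
\end{proof}

\section{End of the proofs.}

By \cite{BC} (see also \cite{EFG}, Section 1), a smooth surface of $\Pq$ with $\omega_S\simeq\oc_S(e)$ and $e\leq1$ is a complete intersection or an abelian surface of degree ten.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $e\geq2$. Suppose that $S$ is not a complete intersection, and let $\Sigma\supset S$ be a hypersurface of minimal degree $m\leq5$. By minimality, $\Sigma$ is integral and $S\not\subset\Sing\Sigma$. The bundle $F$ of \ref{notS} satisfies
$$c_1(F)=2m-e-5\leq3,\qquad h^0(F)\neq0,\qquad h^0(F(-1))=0.$$
Moreover $h^1(F(-4))=h^1(\ic_S(m-4))=0$ and $h^2(F(-5))=h^1(\oc_S(m-5))$.

If $m\leq4$, this last number is zero by Kodaira vanishing. If $m=5$, it is $q(S)$. It then vanishes by Proposition \ref{normal} when $\Sigma$ is normal, and by Lemmas \ref{t1}, \ref{t2} and \ref{t3} when it is not. By Theorem \ref{split}, $F$ splits, a contradiction.
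\end{proof}

\begin{proof}[Proof of Theorem \ref{isol}]
We use the notations of \ref{notS}.

(i) We first show that $Z$ is reduced. Otherwise $d\sigma$ has rank at most one along a component $T$ of $Z_{red}$. By \eqref{df} it is not identically zero on $T$. On the normalization $T'$ of $T$, let $\mathcal L\subset F_{T'}$ be the saturation of its image, a reflexive sheaf of rank one. The map $s\wedge{}:\mathcal L\to\oc_{T'}(m)$ is not surjective over the non-empty set $S\cap T$. Being a map of reflexive sheaves of rank one, it must vanish along a curve. By \eqref{df}, $\Sigma$ is singular along the image of this curve, contrary to our assumption.

We have $\omega_Z\simeq\oc_Z(2m-10-e)$. Suppose $e>2m-10$. Then $Z$ is a connected reduced Gorenstein surface with ample anticanonical sheaf. Such a surface has $h^1(\oc_Z)=0$, by \cite{HW} if it is normal and by \cite{R}, Cor.~4.10 otherwise.

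The general hyperplane section of $Z$ is reduced and connected, so $H^1(\oc_Z(k-1))$ injects into $H^1(\oc_Z(k))$ for $k\leq0$. With Serre duality this gives $H^1_*(\oc_Z)=0$, that is $H^2_*(E)=0$. By Lemma \ref{wedge} and ascending induction on the twist, $H^1_*(E)=0$. By duality $H^3_*(E)=0$ too. So $E$ splits, a contradiction.

It remains to see that equality occurs. Let $\sigma$ be a section of $\mathcal H$ vanishing on a smooth abelian surface $Z$. The ideal of $Z$ is generated by quintics and sextics (\cite{M}), so $\mathcal H(m-5)$ is globally generated for $m\geq6$. A general section $s$ of it vanishes on a smooth surface $S$ with $e=2m-10$, not a complete intersection, and $S\cap Z$ is finite. The hypersurface $s\wedge\sigma=0$ has degree $m$. It is smooth outside $Z$ by Bertini's theorem, and along $Z\setminus S$ by \eqref{df}.

(ii) By (i) we may assume $e=2$, so that $b=1$. Lemma \ref{top} gives $q(S)=0$. By Severi's theorem and Lemma \ref{wedge} applied to $E(-5)$, we get $h^1(\ic_S(2))=0$. By Theorem \ref{main}, $S$ lies on no quintic. Hence $p_g(S)=15$ and $d(28-d)=12\cdot16$, so $d$ is $12$ or $16$.

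The bundle $E(-4)$ has $c_1=-1$, $c_2=d-12$ and no sections. It is stable, so $c_2>0$ and $d=16$. By \cite{D} and \cite{DS}, $E\simeq\mathcal H(1)$.
\end{proof}

\end{document}
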